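\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage{booktabs}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\boldmath Removing new physics contamination from Bhabha luminosity
measurements\\ at future $e^+e^-$ colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four-electron interactions allowed by present data can bias the small-angle
Bhabha luminosity at future $e^+e^-$ colliders beyond the precision goals. The
known remedies need three runs around the $Z$ resonance or polarized beams, and
are linear in the Wilson coefficients. We construct a weighted count of Bhabha
events in seven angular windows in which, at Born level, all dimension-six
four-electron operators and $Zee$ coupling shifts cancel exactly, at any single
energy and for any beam polarization. We bound the remaining bias for neutral
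mediators of finite mass to all orders in their couplings. For a wide class of
vector mediators we show that the leading bias is limited by the data alone, and
that the mass dependence of this limit is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Every absolute cross section measured at an $e^+e^-$ collider inherits the error
on the integrated luminosity $L$. At future machines this error has to reach
$10^{-4}$ at the $Z$ resonance and at the $WW$ threshold~\cite{ECFA,Jadach}. The
standard determination is
\begin{equation}
 L=\frac{N}{\sigma_{\rm SM}}\,,
 \label{eq:plain}
\end{equation}
where $N$ is the efficiency-corrected number of small-angle Bhabha scattering
(SABS) events and $\sigma_{\rm SM}$ is their cross section in the Standard Model
(SM). Any new physics (NP) contribution to SABS is therefore mistaken for
luminosity.

This effect was quantified by Chiesa {\it et al.}~\cite{Chiesa}. They found it
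negligible for light benchmark particles with masses up to 1~GeV. In the
Standard Model effective field theory (SMEFT), instead, the fit of
Ref.~\cite{Falkowski} gives shifts ranging from $4\times10^{-5}$ at the $Z$ peak
to $4\times10^{-2}$ at 3~TeV. They proposed to constrain the three four-electron
Wilson coefficients (WCs) with asymmetries of large-angle Bhabha scattering.
Forward-backward asymmetries at three energies near the $Z$, with 7~ab$^{-1}$
each, leave an uncertainty of $5\times10^{-6}$ on the peak luminosity. Machines
without a $Z$ run would use a polarization asymmetry at 250~GeV. To our
knowledge this is still the best available strategy for
SABS~\cite{DelPio,Ucci}. It is linear in the WCs, keeps the $Zee$ couplings
fixed, and requires the effective theory to hold at large angles.

Other information lies in the shape of the angular distribution. A joint fit of
normalization and shape was proposed in Ref.~\cite{Alcaraz} for
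$e^+e^-\to\gamma\gamma$, where a single NP shape appears. Bhabha angular ratios
have been used or proposed for measuring the running of
$\alpha$~\cite{Arbuzov,OPAL,Riembau,Greljo}. We combine this idea with two
classical ones: the extrapolation of a cross section to a pole of known residue,
due to Chew and Low~\cite{ChewLow}, and Richardson's extrapolation with
rescaled steps~\cite{Richardson}.

In this paper, we show that the contamination can be cancelled within the run
whose luminosity is being measured, without determining any WC. In
Sec.~\ref{sec:count} we construct an estimator of $L$ that depends only on
$\alpha$ and $M_Z$ and is exactly unbiased for arbitrary four-electron operators
and $Zee$ couplings at dimension six. Its statistical error meets the targets in
all eight setups of Ref.~\cite{Chiesa}. In Sec.~\ref{sec:mass} we drop the
effective theory. We compute the bias due to mediators of any mass, bound it by
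a measurable quantity, and derive a limit that no other Bhabha estimator can
beat. As in the projections of Ref.~\cite{Chiesa}, we work at Born level with
statistical errors only. All numbers follow from the closed formulas below; no
simulation is used.

\section{New physics impact on the Bhabha distribution}
\label{sec:amp}

We neglect the electron mass and define
\begin{equation}
 z=\frac{Q^2}{s}=\sin^2\frac\theta2\,,\qquad
 \mu=\frac{M^2}{s}\,,\qquad \mu_Z=\frac{M_Z^2}{s}\,,
\end{equation}
where $Q^2=-t$ and $M$ is the mass of a mediator. Couplings are given in units
of $e=\sqrt{4\pi\alpha}$. With the inputs of Ref.~\cite{Chiesa}, in particular
$\alpha=1/127.95$, the $Zee$ couplings are $g_L^2=0.397$, $g_R^2=0.305$ and
$g_Lg_R=-0.348$. We take $\Gamma_Z=2.4955$~GeV.

We allow for contact interactions and for the exchange of any number of neutral
particles of spin 0 or 1. Each of the four initial helicity states then has one
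helicity-conserving and one double-flip amplitude. The eight amplitudes, labeled
by $h$, are listed in Table~\ref{tab:amp}. Dividing them by the photon exchange
term $2e^2s/t$, one has
\begin{equation}
 \frac{\dd\sigma}{\dd z}=\frac{4\pi\alpha^2}{s}\frac{F(z)}{z^2}\,,\qquad
 F=\sum_h p_h\,\kappa_h^2\,|b_h|^2 ,
 \label{eq:xsec}
\end{equation}
where $p_h$ is the probability of the initial state ($1/4$ for unpolarized
beams) and $\kappa_h$ comes from the spinor products.

A $t$-channel propagator multiplied by $t$ gives $z/(z+\mu)$. At fixed $s$, an
$s$-channel exchange or a dimension-six contact term gives a constant or a term
linear in $z$. Therefore
\begin{equation}
 b_h=\underbrace{c_h+S_hz+\frac{Z_h\,z}{z+\mu_Z}}_{\textstyle b_h^0(z)}
 +\int\dd\rho_h(\mu)\,\frac{z}{z+\mu}\,.
 \label{eq:b}
\end{equation}
The measure $\rho_h$ describes the new $t$-channel states, which may form a
continuum. The value $c_h=1$ of the helicity-conserving amplitudes is the
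residue of the photon pole. It implies
\begin{equation}
 F(0)=1
 \label{eq:F0}
\end{equation}
for any polarization and any NP of the form~\eqref{eq:b}.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{cccccc}
Type & $e^-e^+$ helicities & $\kappa_h$ & $c_h$ & $Z_h$ & Vector weight in $\rho_h$\\
\midrule
$L$ & $-+\to-+$ & $1-z$ & 1 & $g_L^2$ & $\epsilon_L^2$\\
$R$ & $+-\to+-$ & $1-z$ & 1 & $g_R^2$ & $\epsilon_R^2$\\
$0$ & $\pm\pm\to\pm\pm$ & $1$ & 1 & $g_Lg_R$ & $\epsilon_L\epsilon_R$\\
$1$ & $\pm\mp\to\mp\pm$ & $z$ & 0 & 0 & 0\\
$2$ & $\pm\pm\to\mp\mp$ & $z$ & free & 0 & 0\\
\end{tabular}
\end{ruledtabular}
\caption{Helicity amplitudes. Types 0, 1 and 2 occur twice. The last column
refers to a new vector with chiral couplings $\epsilon_{L,R}$. Scalars
contribute to $\rho_h$ only for types 1 and 2.}
\label{tab:amp}
\end{table}

In the SM, $\rho_h=0$, $S_0=S_2=c_2=0$ and
\begin{equation}
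 S_{L,R,1}=-1+\frac{(g_L^2,\;g_R^2,\;g_Lg_R)}{\mu_Z-1-iM_Z\Gamma_Z/s}\,.
 \label{eq:SSM}
\end{equation}
Without the $Z$, this gives the QED result $F=(1-z+z^2)^2$.

In the SMEFT at dimension six we neglect the dipole operators and the electron
Yukawa coupling, following Ref.~\cite{Chiesa}. The four-electron Lagrangian
defined there shifts the constants $S_h$ by
\begin{equation}
 \delta S_{L,R}=-\frac{2s\,C_{ll,ee}}{e^2\Lambda^2}\,,\qquad
 \delta S_0=\delta S_1=-\frac{s\,C_{le}}{e^2\Lambda^2}\,.
 \label{eq:dS}
\end{equation}
Shifts of the $Zee$ couplings and of $\Gamma_Z$ change only $Z_h$ and $S_h$. The
SMEFT is thus contained in the case $\rho_h=0$, with arbitrary constants $S_h$
and $Z_h$. So is any $s$-channel contribution of spin 0 or 1, resonant or not.

\section{Removing contact interactions with a weighted count}
\label{sec:count}

Let
\begin{equation}
 D(z)=\left(1+\frac{z}{\mu_Z}\right)^2=\left(1+\frac{Q^2}{M_Z^2}\right)^2 .
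\end{equation}
The function $(1+z/\mu_Z)\,b_h^0$ is a polynomial of degree at most two. For
$\rho_h=0$, the product $DF$ is then a polynomial of degree at most six, whose
value at the origin is one. The luminosity can be read off by extrapolating this
polynomial to $z=0$.

To do so with bins of finite size, we take a base window $I=[z_a,z_b]$ in the
luminometer and $n$ disjoint rescaled copies $\lambda_kI$, with
$1=\lambda_1<\dots<\lambda_n$. We write $Q^2_{a,b}=sz_{a,b}$ and
\begin{equation}
 \sigma_0=4\pi\alpha^2\left(\frac1{Q_a^2}-\frac1{Q_b^2}\right),\qquad
 N_0=L\sigma_0\,.
\end{equation}
We denote by $\av{\cdot}$ the average over $z\in I$ with weight $\dd z/z^2$, and
set $z_k=\lambda_kz$. Let $n_k$ be the sum of $D$ over the events in the $k$th
window. A change of variable in Eq.~\eqref{eq:xsec} gives its expectation value,
\begin{equation}
 {\rm E}[n_k]=\frac{N_0}{\lambda_k}\,\av{D(z_k)F(z_k)}\,.
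\end{equation}
Our estimator is
\begin{equation}
 \hat L=\frac1{\sigma_0}\sum_{k=1}^nw_k\lambda_kn_k\,,\qquad
 w_k=\prod_{j\ne k}\frac{\lambda_j}{\lambda_j-\lambda_k}\,.
 \label{eq:Lhat}
\end{equation}
Using Eq.~\eqref{eq:F0}, its relative bias is
\begin{align}
 B&\equiv\frac{{\rm E}[\hat L]}{L}-1=\av{\mathcal R[DF]}\,,\label{eq:bias}\\
 \mathcal R[\varphi]&\equiv\sum_kw_k\,\varphi(z_k)-\varphi(0)\,.\nonumber
\end{align}
For every $z$, the $w_k$ are the Lagrange weights that extrapolate from the
nodes $z_k$ to the origin. Hence $\mathcal R$ vanishes on polynomials of degree
less than $n$, and
\begin{equation}
 {\rm E}[\hat L]=L\qquad\text{for }\rho_h=0,\quad n\ge7\,.
 \label{eq:main}
\end{equation}

Equation~\eqref{eq:main} holds for WCs of any size, including their quadratic
terms, and for any energy and polarization. It needs no value of the weak mixing
angle or of $\Gamma_Z$. Four-electron operators of dimension up to $6+2m$ raise
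the degree of $b_h$ by at most $m$, so they cancel in the same way with $n=7+2m$
windows.

The cost of the cancellation is statistical. For Poisson counts,
\begin{equation}
 \frac{{\rm Var}\,\hat L}{L^2}=\frac{V}{N_0}\,,\qquad
 V=\sum_kw_k^2\lambda_k\av{D(z_k)^2F(z_k)}\,.
 \label{eq:V}
\end{equation}
Upper bounds on $V$ in the SM are derived in Appendix~\ref{app} and listed in
Table~\ref{tab:res}.

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{lccccccc}
Exp. & $\sqrt s$ [GeV] & $\delta_{\rm SMEFT}$ for Eq.~\eqref{eq:plain} &
$\delta_{\rm SMEFT}$ for $\hat L$ & $\sigma_0$ [pb] & $V\le$ &
Target $\Delta L/L$ & $L_{\rm req}$ [fb$^{-1}$]\\
\midrule
FCC  & 91   & $(-4.2\pm1.7)\times10^{-5}$ & 0 & 14820 & 3.0  & $10^{-4}$ & 21\\
     & 160  & $(-1.3\pm0.5)\times10^{-4}$ & 0 & 4810  & 3.2  & $10^{-4}$ & 67\\
     & 240  & $(-2.9\pm1.2)\times10^{-4}$ & 0 & 2140  & 3.7  & $10^{-4}$ & 180\\
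     & 365  & $(-6.7\pm2.7)\times10^{-4}$ & 0 & 925   & 5.3  & $10^{-4}$ & 580\\
\midrule
ILC  & 250  & $(-1.2\pm0.5)\times10^{-4}$ & 0 & 14490 & 6.7  & $10^{-3}$ & 0.47\\
     & 500  & $(-4.9\pm1.9)\times10^{-4}$ & 0 & 3620  & 7.6  & $10^{-3}$ & 2.1\\
\midrule
CLIC & 1500 & $(-9.7\pm3.9)\times10^{-3}$ & 0 & 240   & 73   & $10^{-2}$ & 3.1\\
     & 3000 & $(-4.2\pm1.7)\times10^{-2}$ & 0 & 60    & 4400 & $10^{-2}$ & 740\\
\end{tabular}
\end{ruledtabular}
\caption{Born-level SMEFT contamination of the standard count, quoted from
Ref.~\cite{Chiesa}, and of the seven-window estimator. $L_{\rm req}$ is an
integrated luminosity sufficient to bring the full statistical error of $\hat L$
to the target with unpolarized beams.}
\label{tab:res}
\end{table*}

\subsection{The $Z$ resonance region}

For FCC-ee we take $I$ to be the luminometer acceptance,
$\theta\in[3.7^\circ,4.9^\circ]$, and
\begin{equation}
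 \lambda=(1,\,8,\,20,\,50,\,110,\,230,\,480)\,.
 \label{eq:lamFCC}
\end{equation}
The six additional windows lie in the main detector, between $10.4^\circ$ and
$139^\circ$. With 7~ab$^{-1}$ on the peak, $N_0=1.04\times10^{11}$ and the total
statistical error of $\hat L$ is below $5.4\times10^{-6}$, with no SMEFT
uncertainty to be added. For comparison, Ref.~\cite{Chiesa} uses 21~ab$^{-1}$ at
three energies to reach $5\times10^{-6}$ for the NP uncertainty alone. The
counting error of SABS, $3.1\times10^{-6}$ for 7~ab$^{-1}$, comes on top of that
figure.

Under the narrower assumptions of Ref.~\cite{Chiesa}, namely fixed $Zee$
couplings and linear four-electron terms, three windows are enough. We take
$\lambda=(1,20,100)$ and divide Eq.~\eqref{eq:Lhat} by
$1+\av{\mathcal R[DF_{\rm SM}]}$, so that it is unbiased in the SM. As shown in
Appendix~\ref{app}, the bias is then below $10^{-6}$ for all
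$|C_i|/\Lambda^2\le0.35$~TeV$^{-2}$, which covers the $3\sigma$ ranges of the
present fit. With 7~ab$^{-1}$, the correction to Eq.~\eqref{eq:plain} has a
statistical error below $1.2\times10^{-6}$. This improves on $5\times10^{-6}$
with one third of the data.

\subsection{The high-energy region}

The windows~\eqref{eq:lamFCC} serve for all FCC-ee energies. For ILC and CLIC we
take seven contiguous windows, with $z_b=3z_a$ and $\lambda_k=3^{k-1}$, starting
at the inner edge of the luminometer. They cover $[1.7^\circ,88^\circ]$ and
$[2.2^\circ,128^\circ]$, respectively.

In every setup, $L_{\rm req}$ is below the planned sample (see Table~1 of
Ref.~\cite{Alcaraz}). Neither polarization nor a run at lower energy is needed.
At 3~TeV, for instance, 5~ab$^{-1}$ replace a 4\% contamination with a
statistical error below $0.4\%$.

At ILC the gain lies in these weaker assumptions. The statistical error of
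$\hat L$ for 67.5~fb$^{-1}$ at 250~GeV is at most $8.3\times10^{-5}$. This is
well within the target, but above the NP uncertainty quoted for the polarized
method ($10^{-7}$ in Ref.~\cite{Chiesa}, $10^{-5}$ in Ref.~\cite{DelPio}).

\subsection{Systematic effects}

A relative error $\xi_k$ on $n_k$ shifts $\hat L/L$ by
$\sum_kw_k\xi_k\av{D(z_k)F(z_k)}$. The acceptance and the SM radiative
corrections, including the running of $\alpha$, must therefore be controlled
outside the luminometer as well. The second weight is $-0.32$ for
Eq.~\eqref{eq:lamFCC} and $-0.066$ for the three-window estimator, which is
correspondingly less demanding.

Radiative corrections to the NP terms enter in the same way and are not
cancelled. They are estimated at about 1\% of the tree-level NP
effect~\cite{Chiesa}. Since $\sum_k|w_k|\lambda_k=5.8$ for
Eq.~\eqref{eq:lamFCC}, we expect that omitting them would leave up to about a
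tenth of the original contamination at FCC-ee. This is an estimate, not a bound.

\section{Mediators of finite mass}
\label{sec:mass}

We now restore $\rho_h$, with support at $\mu\ge\mu_0=M_0^2/s$ and finite total
variation $\|\rho_h\|=\int|\dd\rho_h|$. No expansion in $s/M^2$ is made.

\subsection{The residual bias}

The polynomial that interpolates $1/(x+\mu)$ at the nodes $z_k$ is
\begin{equation*}
 \frac1{x+\mu}\left[1-\prod_k\frac{z_k-x}{z_k+\mu}\right].
\end{equation*}
Setting $x=0$ gives $\mathcal R[1/(x+\mu)]=-\Phi(\mu)/\mu$, where
\begin{equation}
 \Phi(\mu)=\prod_{k=1}^n\frac{z_k}{z_k+\mu}\,.
\end{equation}
For any polynomial $q$ of degree less than $n$, division by $x+\mu$ then yields
\begin{equation}
 \mathcal R\!\left[\frac{x\,q(x)}{x+\mu}\right]=q(-\mu)\,\Phi(\mu)\,.
 \label{eq:one}
\end{equation}
For two poles we use
\begin{equation*}
 \frac{x}{(x+\mu)(x+\mu')}=\frac1{\mu'-\mu}
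 \left(\frac{\mu'}{x+\mu'}-\frac{\mu}{x+\mu}\right)
\end{equation*}
and apply Eq.~\eqref{eq:one} to each term.

We insert Eq.~\eqref{eq:b} into Eq.~\eqref{eq:bias}, with $n\ge7$. The term
$|b_h^0|^2$ drops out by Eq.~\eqref{eq:main}. The other two terms involve the
polynomials $q_h=\kappa_h^2D\,b_h^{0*}$ and $\kappa_h^2D$, of degree at most
five and four. The exact bias is therefore $B=B_1+B_2$, with
\begin{align}
 B_1&=2\re\sum_hp_h\int\dd\rho_h(\mu)\,q_h(-\mu)\av{\Phi(\mu)}\,,
 \label{eq:B1}\\
 B_2&=\sum_hp_h\iint\dd\rho_h(\mu)\,\dd\rho_h^*(\mu')\,
 \frac{f_h(\mu')-f_h(\mu)}{\mu'-\mu}\,,\label{eq:B2}
\end{align}
where $f_h(\mu)=\mu\,\kappa_h(-\mu)^2D(-\mu)\av{\Phi(\mu)}$. At $\mu=\mu'$ the
ratio is read as a derivative.

The standard count contains only the first factor of $\Phi$, and each further
window adds a factor $Q_k^2/(Q_k^2+M^2)$, with $Q_k^2=sz_k$. For $M=30$~GeV at
the $Z$ peak, the six further factors multiply to less than $7\times10^{-3}$.

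To bound $B$, we define
\begin{equation}
 \Psi(\mu)=(1+\mu)^2\left(1+\frac\mu{\mu_Z}\right)^2\av{\Phi(\mu)}\,.
\end{equation}
Since $|\kappa_h(-\mu)|\le1+\mu$, we have
\begin{equation*}
 |q_h(-\mu)|\av{\Phi(\mu)}\le\big(|c_h|+|Z_h|+\mu|S_h|\big)\Psi(\mu)\,.
\end{equation*}
Inside the average, $f_h$ is a product of at most five linear factors and of the
$n$ factors of $\Phi$. Differentiating any one of them gives a term bounded by
$\Psi$, so that $|f_h'|\le(n+5)\Psi$. The mean value theorem then gives
\begin{align}
 |B|\le{}&2\sum_hp_h\int|\dd\rho_h|\,
 \big(|c_h|+|Z_h|+\mu|S_h|\big)\Psi(\mu)\nonumber\\
 &+(n+5)\sum_hp_h\|\rho_h\|^2\,\sup_{\mu\ge\mu_0}\Psi(\mu)\,.
 \label{eq:bound}
\end{align}
For real $\rho_h$, as for vector mediators, $S_h$ can be replaced by its real
part. Equation~\eqref{eq:bound} holds to all orders in the couplings of the
tree-level amplitude.

For $n=7$ and large masses, $\Psi$ falls as $1/M^6$. Indeed
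$\av\Phi\le\av{z_1\cdots z_7}/\mu^7$, and $\av{z_1\cdots z_7}=1.42\times10^{-9}$
(rounded up) for Eq.~\eqref{eq:lamFCC}. As an example, consider a 1~TeV vector
with $|e\,\epsilon_{L,R}|\le1$ at $\sqrt s=365$~GeV. Then $\|\rho_h\|\le10.2$,
$|\re S_h|\le1.5$, $\mu=7.5$ and $\Psi\le1.2\times10^{-9}$, which give
$|B|<2\times10^{-6}$. The same particle can shift the standard count by
$6\times10^{-3}$. At 3~TeV, where $D$ is large, the windows chosen above help
only for masses beyond about 1~TeV.

\subsection{A bound from the data}

Equation~\eqref{eq:bound} requires some knowledge of the couplings. At first
order in NP, this knowledge can be replaced by a measurement.

We take unpolarized beams and $\sqrt s\ge M_Z$. Besides arbitrary dimension-six
terms, we allow any discrete or continuous set of vector mediators with
$M\ge M_0$, each of which satisfies one of two conditions:
\begin{enumerate}
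\item[(i)] $M>M_Z$, with arbitrary $\epsilon_L$ and $\epsilon_R$;
\item[(ii)] $M\le78$~GeV, with $\epsilon_L=\epsilon_R$.
\end{enumerate}
At first order, $B_2$ is dropped and $b_h^0$ in Eq.~\eqref{eq:B1} takes its SM
value. Each mediator then contributes $W\av{\Phi(\mu)}$ to $B$, where
\begin{align}
 W=\frac{D(-\mu)}2\Big[&(1+\mu)^2\!\sum_{a=L,R}\!\epsilon_a^2
 \big(1-\mu\re S_a+g_a^2\eta\big)\nonumber\\
 &+2\epsilon_L\epsilon_R\big(1+g_Lg_R\,\eta\big)\Big]
\end{align}
and $\eta=\mu/(\mu-\mu_Z)$.

We now show that $W\ge0$. Clearly $D(-\mu)\ge0$, and Eq.~\eqref{eq:SSM} gives
$\re S_a<0$ for $\sqrt s\ge M_Z$. In case (i), $\eta>0$ and the square bracket
is at least
\begin{equation*}
 (\epsilon_L+\epsilon_R)^2+\eta\,(\epsilon_Lg_L+\epsilon_Rg_R)^2\ge0\,.
\end{equation*}
In case (ii), $\eta<0$ and $|\eta|\le2/(g_L^2+g_R^2)$, so the sum over $a$ is
non-negative. The last term is also non-negative, because $g_Lg_R\,\eta>0$.

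Take now $n\ge8$ windows. Let $\hat L'$ be the estimator~\eqref{eq:Lhat} built
from windows $2,\dots,n$, that is, without the base window. Its bias is given by
the same $W$, with $\Phi$ replaced by $\Phi'=(1+\mu/z)\,\Phi$. For all $z\in I$,
\begin{equation*}
 \Phi'-\Phi=\frac\mu z\,\Phi\ \ge\ \frac{M_0^2}{Q_b^2}\,\Phi\ \ge\ 0\,.
\end{equation*}
Multiplying by $W$, averaging over $z$ and summing over the mediators, we find
\begin{equation}
 0\ \le\ {\rm E}[\hat L]-L\ \le\ \frac{Q_b^2}{M_0^2}\;{\rm E}[\hat L'-\hat L]\,.
 \label{eq:cert}
\end{equation}
The bias has a known sign and is limited by the disagreement between two
measured luminosities. No information on the number of mediators, their
couplings or their decay modes is used. The coefficient is sharp: equality is
reached for a single mediator of mass $M_0$ in the limit of narrow windows.

At the FCC-ee $Z$ peak, $Q_b^2=15.2$~GeV$^2$. With
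$\lambda=(1,8,16,32,\dots,512)$ and 7~ab$^{-1}$, the statistical error on
$(\hat L'-\hat L)/L$ is below $7.1\times10^{-5}$. A limit of $2\times10^{-4}$ on
this difference would bound the bias by $3.1\times10^{-5}$ for all such spectra
with $M_0\ge10$~GeV.

\subsection{The light mass limit}

The bound~\eqref{eq:cert} degrades as $1/M_0^2$. We show that this is
unavoidable for any method that uses only Bhabha events with $Q^2\ge Q_a^2$ and
treats $S_h$ and $Z_h$ as unknown. We apply Le Cam's two-point
argument~\cite{LeCam}.

Let hypothesis A have luminosity $L$ and one vector of mass $M_0$, with
$\epsilon_L=\epsilon_R=\epsilon$. Let hypothesis B have luminosity
$L_B=(1+\epsilon^2)^2L$, no mediator, and the constants $S_h$ and $Z_h$ of A
divided by $1+\epsilon^2$. The flip amplitudes, multiplied by the square root of
the luminosity, coincide. For the others,
\begin{equation*}
 \sqrt L\,b_h^A-\sqrt{L_B}\,b_h^B=-\sqrt L\,\frac{\epsilon^2\mu_0}{z+\mu_0}\,.
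\end{equation*}
The triangle inequality gives
$|\sqrt{LF_A}-\sqrt{L_BF_B}|\le\sqrt L\,\epsilon^2\mu_0/z$. The expected event
densities $\nu_{A,B}(z)$ therefore satisfy
\begin{equation}
 H^2\equiv\int_{z_a}^1\dd z\,\big(\sqrt{\nu_A}-\sqrt{\nu_B}\big)^2
 \le\frac{N_*\,\epsilon^4M_0^4}{3\,Q_a^4}\,,
\end{equation}
where $N_*=4\pi\alpha^2L/Q_a^2$.

The two Poisson processes have Hellinger affinity $e^{-H^2/2}$, so their total
variation distance is at most $(1-e^{-H^2})^{1/2}\le H$. We choose
\begin{equation}
 \epsilon^2=\frac{\sqrt3}{2}\,\frac{Q_a^2}{M_0^2\sqrt{N_*}}\,,
 \label{eq:nogo}
\end{equation}
which makes $H\le1/2$. An estimate cannot be closer than $(L_B-L)/2$ to both
luminosities. The probabilities of being that close to the true one under A and
under B thus add up to at most $3/2$. Since $(L_B-L)/2\ge\epsilon^2L$, every
estimator has, under one of the two hypotheses, an error of at least
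$\epsilon^2L$ with probability at least $1/4$.

The limit~\eqref{eq:nogo} scales with $M_0$ and $L$ exactly as the statistical
error on the right-hand side of Eq.~\eqref{eq:cert}. This scaling is therefore
optimal, although we have not optimized the constant. For 7~ab$^{-1}$ at the $Z$
peak, Eq.~\eqref{eq:nogo} equals $1.5\times10^{-5}\,({\rm GeV}/M_0)^2$, and
exceeds $10^{-4}$ below $0.39$~GeV. For such light particles, external limits
like those used in Ref.~\cite{Chiesa} are indispensable.

\section{Conclusions}

We have shown that, at Born level, the heavy NP contamination of the Bhabha
luminosity can be cancelled exactly. A weighted count in seven angular windows
removes all dimension-six four-electron operators and $Zee$ coupling shifts,
whatever their size. It needs one energy and no polarization, and its
statistical error meets the precision goals from the $Z$ peak to 3~TeV.

For neutral scalars and vectors of finite mass, we have obtained the remaining
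bias in closed form and bounded it to all orders in the couplings. For the
vector spectra of Sec.~\ref{sec:mass}, the first-order bias is bounded by the
difference between two luminosity determinations from the same run. The mass
dependence of this bound cannot be improved.

Our analysis does not cover doubly charged or higher-spin mediators of finite
mass, nor the real emission of light particles. An application to data will
require the SM and SMEFT radiative corrections in each window, together with a
study of the forward acceptance. These are left to future work.

\appendix
\section{Details on the numerical bounds}
\label{app}

We use $4\pi\alpha^2=2.989\times10^5$~pb\,GeV$^2$. For FCC-ee,
$z_a=1.0422\times10^{-3}$ and $z_b=1.8274\times10^{-3}$. For ILC and CLIC,
$z_a=2.2007\times10^{-4}$ and $3.6854\times10^{-4}$, respectively.

We first bound the unpolarized SM function $F$. Let $y=z/(z+\mu_Z)\in[0,1]$. For
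$\sqrt s\ge160$~GeV, Eq.~\eqref{eq:SSM} gives $|S_a|^2\le-2\re S_a$ and
$|S_1|\le1$. Hence $|b_a|\le1+g_a^2y$ and
\begin{equation*}
 F\le\frac{(1-z)^2}4\sum_{a}(1+g_a^2y)^2+\frac{(1+g_Lg_Ry)^2}2+\frac{z^4}2\,.
\end{equation*}
The right-hand side is convex in $y$ and in $z$ separately. Its maximum on the
unit square is at a corner, which gives $F\le1.13$. At $\sqrt s=M_Z$ the real
parts obey the same bound, and the imaginary parts add
\begin{equation*}
 z^2\frac{M_Z^2}{\Gamma_Z^2}\left[\frac{g_L^4+g_R^4}{4}(1-z)^2
 +\frac{g_L^2g_R^2}{2}z^2\right]\le84\,z^2 .
\end{equation*}
We bound Eq.~\eqref{eq:V} by evaluating $D^2$ and these bounds on $F$ at the
upper edge $\lambda_kz_b$ of each window. With the weights in
Table~\ref{tab:w}, this gives the values of $V$ in Table~\ref{tab:res}.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{crcrc}
 & \multicolumn{2}{c}{FCC} & \multicolumn{2}{c}{ILC, CLIC}\\
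$k$ & $\lambda_k$ & $w_k$ & $\lambda_k$ & $w_k$\\
\midrule
1 & 1   & $1.2468$              & 1   & $1.7841$\\
2 & 8   & $-0.3221$             & 3   & $-0.8908$\\
3 & 20  & $8.169\times10^{-2}$  & 9   & $0.1109$\\
4 & 50  & $-6.777\times10^{-3}$ & 27  & $-4.213\times10^{-3}$\\
5 & 110 & $3.31\times10^{-4}$   & 81  & $5.07\times10^{-5}$\\
6 & 230 & $-7.3\times10^{-6}$   & 243 & $-1.9\times10^{-7}$\\
7 & 480 & $4.9\times10^{-8}$    & 729 & $1.7\times10^{-10}$\\
\end{tabular}
\end{ruledtabular}
\caption{Weights of the seven-window estimator.}
\label{tab:w}
\end{table}

For $\hat L'-\hat L$ with $\lambda=(1,8,16,\dots,512)$, the weights are
$(-1.296,\,3.896,\,-3.579,\,1.119,\,-0.147,\,0.009,\dots)$. The same procedure
gives $V\le510$ at the $Z$ peak.

For the three-window estimator, $w=(1.0633,\,-0.0658,\,0.0025)$, and the SM
normalization differs from one by less than $10^{-3}$. In the difference with
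Eq.~\eqref{eq:plain}, the relative weight of the luminometer events is below
$0.07$. The three windows contribute at most $0.006$, $0.125$ and $0.005$ to
$V$, which gives the error $1.2\times10^{-6}$.

To bound its bias, we note that at $\sqrt s=M_Z$ the linear four-electron term
is $D\,\delta F=\sum_aP_a\,\delta S_a+P_0\,\delta S_0$, with
\begin{align*}
 P_a&=\tfrac12\,z(1-z)^2(1+z)(1+g_a^2z-z^2)\,,\\
 P_0&=z(1+z)(1+z+g_Lg_Rz)-z^4(1+z)^2\,.
\end{align*}
The Lagrange remainder formula gives
$|\mathcal R[P]|\le z_1z_2z_3\max|P'''|/6$, with the maximum taken on
$[0,0.183]$. On this interval $|P_a'''|/6\le1.2$ and $|P_0'''|/6\le0.9$, while
$\av{z_1z_2z_3}=5.47\times10^{-6}$. For $|C_i|/\Lambda^2\le0.35$~TeV$^{-2}$,
Eq.~\eqref{eq:dS} gives $|\delta S_a|\le0.06$ and $|\delta S_0|\le0.03$. The
bias is therefore below $9.4\times10^{-7}$.

\end{document}
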